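\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\mm}{{\mathfrak{m}}}

\begin{document}
\title[Strange duality without classification]
{Strange duality of invertible polynomials without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14J33, 32S25, 14L30}

\begin{abstract}
We give a short proof of the theorem of Ebeling and Takahashi that the
Dolgachev numbers of an invertible polynomial in three variables are the
Gabrielov numbers of its transpose. Both triples are read off from the
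exponent matrix by a local calculation. The classification of invertible
polynomials is not needed.
\end{abstract}
\maketitle

\section*{Introduction}

Transposing the exponent matrix of a polynomial is one of the oldest
constructions of mirror pairs \cite{BH}. For an invertible polynomial $f$ in
three variables, with transpose $f^t$, it relates two objects of different
kinds. One is the orbifold curve ${\mathcal C}_{G_f}$, the quotient of
$f^{-1}(0)\setminus\{0\}$ by the maximal abelian symmetry group $G_f$. The
other is the function $f^t+xyz$. Ebeling and Takahashi proved that they carry
the same triple of integers. Their result contains Arnold's strange duality
\cite{Ar} of the 14 exceptional unimodal singularities.

\begin{theorem*}[\cite{ET1}; Theorem \ref{thm:main} below]
For every invertible polynomial $f$ in three variables, ${\mathcal C}_{G_f}$ is
a projective line with at most three isotropic points. Their orders, the
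Dolgachev numbers of $(f,G_f)$, are the Gabrielov numbers of $f^t$, that is,
the indices of the polynomial of type $T_{\gamma_1,\gamma_2,\gamma_3}$
attached to $f^t+xyz$.
\end{theorem*}

The only proof we know of is the one in \cite{ET1}. The equivariant version
\cite{ET2} builds on it; see also the survey \cite{E}. That proof divides the
invertible polynomials into five types. For each type, the curve is identified
either by an equivalence of module categories or by a computation of its
holomorphic $1$-forms and its stabilizers. For each type, a substitution is
indicated which starts the reduction of $f^t+xyz$ to normal form. The resulting
tables are then compared.

We work instead with one row of the exponent matrix at a time. A row is both a
monomial of $f$ and a variable of $f^t$. The three monomials of $f$ identify
the curve with a line in $\PP^2$, so the row marks a point of this line. It
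also marks a coordinate axis, which is a branch of the critical locus of $xyz$.
The exponent matrix has just two possible shapes relative to the row. In either
shape, one arc gives the order of isotropy at the point, and one arc gives the
leading term of $xyz+sf^t$ along the axis. The same integer appears both times.

For the Gabrielov numbers as tabulated in \cite{ET1}, the duality needs only
Lemma \ref{lem:shape} and Theorem \ref{thm:Dol}. We also prove in full that
these numbers are the indices of the cusp. Here a single normal form replaces
the substitutions for the five types, and it serves the simple, the simply
elliptic and the remaining singularities alike.

The tools are not new. Inspecting the monomials near a coordinate axis is the
first step of the classification in \cite[13.2]{AGV}. The map given by the
monomials of an invertible polynomial is used for Milnor fibres by Gammage
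\cite{Ga}; see also \cite{CCJ} for two variables. Removing terms order by order
is the usual method for normal forms \cite[\S12]{AGV}, and Seidel \cite{Se}
applies it to a perturbation of $xyz$. Lekili and Ueda \cite{LU} make
$f^t+xyz$ homogeneous by means of an extra variable. The use of polar curves
near a one-dimensional critical locus is familiar from the work of Iomdin and
L\^e. Lemma \ref{lem:cusp} is part of Arnold's classification \cite{Ar}; we
include a proof.

The paper is arranged as follows. Section 1 describes the two shapes of the
exponent matrix and attaches an integer to each row. Section 2 shows that these
integers are the Dolgachev numbers of $(f,G_f)$. Section 3 shows that they are
the indices of the cusp attached to $f^t$. Section 4 states the duality and
gives an example.

\section{Invertible polynomials}

Let $E=(E_{ij})$ be a $3\times3$ matrix of non-negative integers with
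$\det E\ne0$. Its rows and its columns define two polynomials, which we write
in different variables:
\begin{align*}
f&=m_1+m_2+m_3, & m_i&=u_1^{E_{i1}}u_2^{E_{i2}}u_3^{E_{i3}},\\
f^t&=n_1+n_2+n_3, & n_j&=x^{E_{1j}}y^{E_{2j}}z^{E_{3j}}.
\end{align*}

\begin{definition}
We call $f$ {\em invertible}, with {\em Berglund--H\"ubsch transpose} $f^t$,
if both polynomials are weighted homogeneous with positive weights and have an
isolated critical point at the origin. The {\em maximal abelian symmetry group}
of $f$ is
\[
G_f:=\{\lambda\in(\CC^\ast)^3\mid m_1(\lambda)=m_2(\lambda)=m_3(\lambda)\}.
\]
\end{definition}

The condition on $f^t$ is implicit in the preprint version of \cite{ET1} and
explicit in \cite{ET2,E}. Those papers allow arbitrary non-zero coefficients.
Since $\det E\neq0$, a scaling of the variables makes them equal to $1$. Such a
scaling commutes with $G_f$ and multiplies $xyz$ by a constant. We shall allow
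an arbitrary non-zero coefficient of $xyz$, so nothing is lost.

From now on $f$ is invertible. Permuting the rows or the columns of $E$ only
renames variables and monomials.

\begin{lemma}\label{lem:shape}
After permuting the columns, and exchanging the last two rows if necessary,
$E$ has one of the shapes
\[
{\rm (A)}\quad\begin{pmatrix}p&*&*\\0&*&*\\0&*&*\end{pmatrix},
\qquad\qquad
{\rm (B)}\quad\begin{pmatrix}p&*&r\\1&*&0\\0&*&q\end{pmatrix}
\]
with $p,q\ge1$. In shape {\rm (B)}, moreover, $n_2\in(y^2,yz)$ and $p+r\ge2$.
\end{lemma}

\begin{proof}
Neither $f$ nor $f^t$ has a linear monomial. If $f^t$ contains a power of $x$,
we get (A). Suppose it does not. The $x$-axis is not critical, so
$f^t\notin(y,z)^2$, and we may assume $n_1=x^py$. We cannot have $f^t=yh$,
since $f^t$ would then be critical along $y=h=0$. So we may assume
$n_3=x^rz^q$, which gives (B).

As $m_2$ is not linear, $y$ divides $n_2$. Two monomials of the same weighted
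degree cannot differ in exactly one exponent. For $n_1,n_2$ this gives
$n_2\in(y^2,yz)$, and for $m_1,m_2$ it gives $(p,r)\ne(1,0)$.
\end{proof}

\begin{definition}
To the first row of $E$ we attach the positive integer
\begin{equation}\label{eq:nu}
\nu_1:=\begin{cases}p&\text{in shape (A)},\\
(p-1)q+r&\text{in shape (B)}.\end{cases}
\end{equation}
We define $\nu_2$ and $\nu_3$ by moving the second or the third row to the top.
\end{definition}

Theorem \ref{thm:Dol} shows in particular that $\nu_i$ does not depend on the
permutations chosen in Lemma \ref{lem:shape}.

\section{Dolgachev numbers for $(f,G_f)$}

The surface $X:=f^{-1}(0)\setminus\{0\}$ is smooth. It is irreducible, since
two components of $f^{-1}(0)$ would meet in a curve of critical points. The
group $G_f$ contains with finite index the one-dimensional torus given by the
weights. Hence
\[
{\mathcal C}_{G_f}:=[X/G_f]
\]
is an orbifold curve, whose underlying space $X/G_f$ is a connected smooth
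projective curve. Let $L\subset\PP^2$ be the line $v_1+v_2+v_3=0$, and let
$P_i\in L$ be the point with $v_i=0$.

\begin{theorem}\label{thm:Dol}
The map $(m_1:m_2:m_3)$ induces an isomorphism $X/G_f\simeq L$. The isotropy
group at $P_i$ is cyclic of order $\nu_i$, and all other isotropy groups are
trivial.
\end{theorem}

\begin{definition}
The orders of isotropy at $P_1,P_2,P_3$, some of which may be $1$, form the
triple $A_{G_f}$ of {\em Dolgachev numbers} of $(f,G_f)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:Dol}]
The homomorphism
\[
(m_1:m_2:m_3)\colon(\CC^\ast)^3\longrightarrow(\CC^\ast)^3/\CC^\ast
\]
is surjective because $\det E\ne0$, and its kernel is $G_f$ by definition. So
$G_f$ acts freely on $X\cap(\CC^\ast)^3$, with quotient
$L\setminus\{P_1,P_2,P_3\}$. A birational map of smooth projective curves is an
isomorphism, hence $X/G_f\simeq L$.

By symmetry it remains to consider $P_1$, where $v_1/v_2$ is a local coordinate
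on $L$. A holomorphic arc $u(t)$ in $X$ which is transversal to the orbit of
$u(0)$ is an orbifold chart. The stabilizer of $u(0)$ acts faithfully on this
chart, as generic stabilizers are trivial. It is therefore cyclic, and its
order is the local degree of the map from the arc to $L$. So it suffices to
find a transversal arc on which $m_1/m_2$ vanishes to order $\nu_1$. An arc
with $u_j(t)=t$ for some $j$ is automatically transversal, because the orbit of
$u(0)$ lies in the plane $u_j=0$.

\smallskip
\noindent{\bf Shape (A)}. On the plane $u_1=0$ we have $f=m_2+m_3$. This
binomial has a zero in $(\CC^\ast)^2$, and its differential does not vanish
there. The implicit function theorem gives an arc in $X$ with $u_1=t$ and
$u_2(0)u_3(0)\ne0$. On it, $m_1/m_2$ has order $p$.

\smallskip
\noindent{\bf Shape (B)}. Put $u_2=1$ and $u_3=t$. The equation $f=0$ becomes
\[
u_1(1+u_1^{p-1}t^r)=-t^q.
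\]
Since $p+r\geq2$, it has a solution $u_1(t)$ of order $q$. On this arc,
$m_1/m_2=u_1^{p-1}t^r$ has order $(p-1)q+r$.
\end{proof}

\section{Gabrielov numbers for $f^t$}

\begin{definition}
A polynomial is {\em of type} $T_{\gamma_1,\gamma_2,\gamma_3}$ if it equals
$x^{\gamma_1}+y^{\gamma_2}+z^{\gamma_3}+bxyz$, with $b\ne0$, in suitable
holomorphic coordinates.
\end{definition}

We put $\Delta:=\nu_1\nu_2\nu_3-\nu_2\nu_3-\nu_1\nu_3-\nu_1\nu_2$.

\begin{theorem}\label{thm:Gab}
The transpose $f^t$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] If $\Delta<0$, then for every $a\neq0$ a polynomial
automorphism of $\CC^3$ takes $f^t+axyz$ to
\begin{equation}\label{eq:Th}
x^{\nu_1}+y^{\nu_2}+z^{\nu_3}+bxyz+h_1(x)+h_2(y)+h_3(z),\qquad b\ne0,
\end{equation}
with $\deg h_i<\nu_i$. Scaling the $h_i$ to zero deforms $f^t+axyz$ to a
polynomial of type $T_{\nu_1,\nu_2,\nu_3}$.
\item[{\rm (ii)}] If $\Delta=0$, then $f^t+axyz$ is of type
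$T_{\nu_1,\nu_2,\nu_3}$ for some $a\ne0$.
\item[{\rm (iii)}] If $\Delta>0$, then $f^t+axyz$ is of type
$T_{\nu_1,\nu_2,\nu_3}$ at the origin for every $a\ne0$.
\end{itemize}
\end{theorem}

\begin{definition}
The indices in Theorem \ref{thm:Gab} form the triple $\Gamma_{f^t}$ of
{\em Gabrielov numbers} of $f^t$.
\end{definition}

\begin{remark}\label{rem:table}
In \cite[Section 3]{ET1} these numbers are specified by a list.
Table \ref{tab} evaluates \eqref{eq:nu} on the polynomials of that list, and
the result is the triple given there, up to order. The table serves only to
match the two definitions.
\end{remark}

\begin{table}[h]
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c||c|}
\hline
Type & $f^t$ & $(k,l,m)$ in \cite{ET1} & $(\nu_1,\nu_2,\nu_3)$\\
\hline\hline
I & $x^k+y^l+z^m$ & $(p_1,p_2,p_3)$ & $(k,l,m)$\\
\hline
II & $x^k+y^l+yz^m$ & $(p_1,p_2,\frac{p_3}{p_2})$ & $(k,l,(m-1)k)$\\
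\hline
III & $x^k+zy^l+yz^m$ & $(p_1,q_2+1,q_3+1)$ & $(k,(l-1)k,(m-1)k)$\\
\hline
IV & $x^k+xy^l+yz^m$ & $(p_1,\frac{p_2}{p_1},\frac{p_3}{p_2})$
& $(k,(l-1)m+1,(m-1)k)$\\
\hline
V & $x^ky+y^lz+z^mx$ & $(q_1,q_2,q_3)$
& $((k-1)m+1,(l-1)k+1,$\\
& & & $(m-1)l+1)$\\
\hline
\end{tabular}
\end{center}
\caption{The rule \eqref{eq:nu} on the list of \cite{ET1}}\label{tab}
\end{table}

To prove the theorem we regard $f^t$ as a perturbation of $xyz$. Let $f^t$ have
degree $d$ for the weights $w_1,w_2,w_3$, and put $w:=w_1+w_2+w_3$. Let $s$ be
a new variable of weight $\varepsilon:=w-d$, which may have either sign or be
zero. Then
\[
F:=xyz+sf^t
\]
is homogeneous of degree $w$. We call a substitution
$\Phi\in\CC[x,y,z][[s]]^3$ {\em admissible} if it is the identity modulo $s$
and its components are homogeneous of degrees $w_1,w_2,w_3$. The admissible
substitutions form a group.

\begin{proposition}\label{prop:normal}
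There is an admissible substitution $\Phi$ such that
\begin{equation}\label{eq:normal}
F\circ\Phi=xyz+A_0+A_1(x)+A_2(y)+A_3(z),
\end{equation}
where $A_0\in s\CC[[s]]$ and, for $i=1,2,3$, the series
$A_i(t)\in\CC[t][[s]]$ has the form
\[
A_i(t)=\pm s^{k_i}t^{\nu_i}+O(s^{k_i+1}),\qquad k_i\ge1.
\]
\end{proposition}

\begin{proof}
For $j=1,2,\dots$ in turn, collect the monomials in the coefficient of $s^j$
which involve at least two of $x,y,z$. Write their sum as
$yz\,g_1+zx\,g_2+xy\,g_3$ with homogeneous $g_i$. The admissible substitution
\[
(x,y,z)\mapsto(x-s^jg_1,\ y-s^jg_2,\ z-s^jg_3)
\]
removes them and changes nothing else modulo $s^{j+1}$. In the limit we obtain
\eqref{eq:normal} with $A_i(t)\in st\,\CC[t][[s]]$ for $i=1,2,3$. By symmetry,
it remains to find the leading term of $A_1$.

Let $\Lambda:=\CC[x,x^{-1}][[s]]$. The equations $F_y=F_z=0$ read
\[
xz=-s\,\partial_yf^t,\qquad xy=-s\,\partial_zf^t.
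\]
Iteration solves them with $y,z\in s\Lambda$. This defines an arc
$P=(x,y,z)\in\Lambda^3$ close to the $x$-axis. We claim that, for some $k\ge1$,
\begin{equation}\label{eq:grad}
\nabla F(P)\equiv(\pm\nu_1s^kx^{\nu_1-1},\,0,\,0)\pmod{s^{k+1}}.
\end{equation}

\noindent{\bf Shape (A)}. Since $f^t(x,0,0)=x^p$, we have
$F_x(P)=psx^{p-1}+O(s^2)$.

\smallskip
\noindent{\bf Shape (B)}. Here $f^t=x^py+n_2+x^rz^q$ with $n_2\in(y^2,yz)$. The
first equation gives $z=-sx^{p-1}+O(s^2)$. The second becomes
$y(x+O(s))=-qsx^rz^{q-1}$. Thus $y=O(s^q)$ and $n_2=O(s^{q+1})$ at $P$. The
vector field $x\partial_x-py\partial_y+(p-1)z\partial_z$ annihilates $xyz$ and
$x^py$. It multiplies $n_2$ by a constant and $x^rz^q$ by $\nu_1$. Applying it
to $F$ and evaluating at $P$, we get
\[
xF_x(P)=\nu_1sx^rz^q+O(s^{q+2})=(-1)^q\nu_1s^{q+1}x^{\nu_1}+O(s^{q+2}).
\]
This proves \eqref{eq:grad}.

\smallskip
Since $\Phi$ is the identity modulo $s$, the chain rule shows that
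\eqref{eq:grad} also holds for $F\circ\Phi$ at the arc $\Phi^{-1}(P)$. The first
coordinate of this arc is $x+O(s)$. We take it as the new parameter $x$ of
$\Lambda$, which does not affect the right hand side of \eqref{eq:grad}. We
thus have $y,z\in s\Lambda$ such that, modulo $s^{k+1}$,
\[
yz+A_1'(x)\equiv\pm\nu_1s^kx^{\nu_1-1},\qquad
xz\equiv-A_2'(y),\qquad xy\equiv-A_3'(z).
\]
As $s$ divides $A_2$ and $A_3$, the last two congruences show, by induction on
$j\le k$, that the coefficients of $s^j$ in $y$ and $z$ contain only negative
powers of $x$. Taking the non-negative powers of $x$ in the first congruence
leaves $A_1'(x)\equiv\pm\nu_1s^kx^{\nu_1-1}$, as required.
\end{proof}

For part (iii) we also need the classical fact that higher powers of the
variables do not change a cusp.

\begin{lemma}\label{lem:cusp}
Suppose that $\Delta>0$, and let $T=x^{\nu_1}+y^{\nu_2}+z^{\nu_3}+bxyz$ with
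$b\ne0$. Let $h=h_1(x)+h_2(y)+h_3(z)$, where $h_i$ is a formal power series of
order greater than $\nu_i$. Then $T$ has an isolated critical point at the
origin, and a formal change of coordinates takes $T+h$ to $T$.
\end{lemma}

\begin{proof}
Put $H:=T+\tau h\in\CC[\tau][[x,y,z]]$, $\mm:=(x,y,z)$ and $J:=(H_x,H_y,H_z)$.
We have $H_x=byz+e\,x^{\nu_1-1}$ with a unit $e$, and similarly for $H_y$ and
$H_z$. In this proof we give the variables the weights $1/\nu_i$. Since
$\Delta>0$, the weight $\sigma$ of $xyz$ is less than $1$, and all $\nu_i\ge2$.

Let $M$ be a monomial of weight greater than $\sigma$ involving at least two
variables. It does not divide $xyz$, so up to symmetry it is divisible by
$y^2z$. Modulo $(M/yz)H_x\in\mm J$, it is a multiple of $x^{\nu_1-1}M/yz$. This
monomial again involves at least two variables, and its weight is larger by
$1-\sigma$. Repeating the step gives an $\mm$-adically convergent expression
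which shows that $M\in\mm J$.

In particular $e\,x^{\nu_1+1}=x^2H_x-bx^2yz$ lies in $\mm J$, and likewise
$y^{\nu_2+1}$ and $z^{\nu_3+1}$ do. Setting $\tau=0$ gives the first assertion.
Moreover $h\in\mm J$, so $\partial_\tau H+\xi H=0$ for a formal vector field
$\xi$ in $x,y,z$ with coefficients in $\mm$. The flow of $\xi$ exists for
$0\le\tau\le1$, since modulo each power of $\mm$ it is given by a linear
differential equation. It carries $T+h$ to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gab}]
All terms in \eqref{eq:normal} have degree $w$. Hence $A_0=0$ unless
$\varepsilon>0$, and $\nu_iw_i+k_i\varepsilon=w$. Dividing by $\nu_i$ and
summing over $i$ gives
\[
\varepsilon\sum_{i=1}^3\frac{k_i}{\nu_i}
=w\Bigl(\sum_{i=1}^3\frac1{\nu_i}-1\Bigr)
=-\frac{w\Delta}{\nu_1\nu_2\nu_3}.
\]
So $\Delta$ has the sign of $-\varepsilon$. A non-leading term $s^jt^l$ of
$A_i$ satisfies $j>k_i$ and $(l-\nu_i)w_i=-(j-k_i)\varepsilon$. Therefore
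{\em $l-\nu_i$ has the sign of $\Delta$}. It remains to give $s$ a value, using
$f^t+axyz=aF|_{s=1/a}$.

(i) All four weights are positive, so $\Phi$, $\Phi^{-1}$ and the $A_i$ are
polynomials. Putting $s=1/a$ and scaling the variables gives \eqref{eq:Th} with
$\deg h_i<\nu_i$.

(ii) Here $A_i=c_it^{\nu_i}$ with $0\ne c_i\in\CC[[s]]$. The components of
$\Phi$ and $\Psi:=\Phi^{-1}$ are weighted homogeneous polynomials in $x,y,z$
over $\CC[[s]]$. Regard $s$, the $c_i$ and the finitely many coefficients of
$\Phi$ and $\Psi$ as unknowns in the system
\begin{gather*}
F\circ\Phi=xyz+c_1x^{\nu_1}+c_2y^{\nu_2}+c_3z^{\nu_3},\\
\Phi\circ\Psi=\Psi\circ\Phi={\rm id},\qquad sc_1c_2c_3\ne0.
\end{gather*}
It has a solution in the field $\CC((s))$, hence one in $\CC$ by the
Nullstellensatz. Take $a=1/s$ and scale the variables.

(iii) Since $\varepsilon<0$, the components of $\Phi$ and $\Phi^{-1}$ lie in
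$\CC[s][[x,y,z]]$ and vanish at the origin. Putting $s=1/a$ and scaling gives a
formal change of coordinates which takes $f^t+axyz$ to \eqref{eq:Th}, now with
$h_i$ of order greater than $\nu_i$. By Lemma \ref{lem:cusp}, $f^t+axyz$ is
formally equivalent to $T$. Truncating the formal change, we find holomorphic
coordinates in which it agrees with $T$ to any prescribed order. We conclude by
finite determinacy \cite[\S6]{AGV}: a holomorphic germ with an isolated
critical point of Milnor number $\mu$ is right equivalent to every germ with
the same $(\mu+1)$-jet.
\end{proof}

\section{Strange duality}

As in \cite{ET1}, triples are compared up to order.

\begin{theorem}[Ebeling--Takahashi]\label{thm:main}
Every invertible polynomial $f$ in three variables satisfies
\[
A_{G_f}=\Gamma_{f^t},\qquad A_{G_{f^t}}=\Gamma_f.
\]
\end{theorem}

\begin{proof}
By Theorems \ref{thm:Dol} and \ref{thm:Gab}, both $A_{G_f}$ and $\Gamma_{f^t}$
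are equal to $(\nu_1,\nu_2,\nu_3)$. The second equality is the first one
applied to $f^t$.
\end{proof}

The proof also pairs the individual numbers. The point of the curve given by
the $i$-th monomial of $f$ corresponds to the axis of the $i$-th variable of
$f^t$.

\begin{example}
The polynomial $f=u_1^2+u_1u_2^3+u_2u_3^3$ defines the singularity $Z_{13}$,
and $f^t=x^2y+y^3z+z^3$ defines $Q_{11}$. The rule \eqref{eq:nu} gives
$(\nu_1,\nu_2,\nu_3)=(3,5,3)$. The number $5$ arises on the two sides as
follows. On the arc in $X$ with $u_1=t$ and $u_3=1$ we have $u_2=-t^2+\cdots$,
so that $m_2/m_3=tu_2^2=t^5+\cdots$. On the arc $F_x=F_z=0$ near the $y$-axis
we have $x=-sy^2+\cdots$, and the term $sx^2y$ of $F$ yields
$A_2(y)=s^3y^5+\cdots$. Thus $Z_{13}$ has Dolgachev numbers $3,3,5$ and
$f^t+xyz$ is a cusp of type $T_{3,3,5}$, in agreement with Arnold's table.
\end{example}

\end{document}
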